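\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lft}[1]{{}^{\perp}{#1}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:super}}
\newtheorem*{thmC}{Theorem \ref{thm:abelian}}
\newtheorem*{thmD}{Theorem \ref{thm:nogap}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{conv}[lem]{Convention}

\title{Shortest chains in lattices of transfer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P91}

\begin{document}

\begin{abstract}
We study the shortest maximal chains in the lattice of $G$-transfer systems, and we determine their conjectured relationship with the bisaturated systems. For every finite group $G$, we prove that any chain of bisaturated systems extends to a shortest maximal chain. The length of a shortest maximal chain is at least the number of conjugacy classes of maximal inclusions of subgroups, and equality holds if and only if $G$ is supersolvable.

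We also identify the abelian groups for which every shortest chain contains as many bisaturated systems as possible, and we find all lengths of maximal chains when every subgroup of $G$ is normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $N_\infty$ operad for a finite group $G$ describes a homotopy commutative multiplication together with a choice of transfers between fixed points. Up to homotopy, this choice is all there is. The homotopy category of $N_\infty$ $G$-operads is equivalent to the finite lattice $\Tr(G)$ of $G$-transfer systems (cf.\ \cite{BH}, \cite{BP}, \cite{GW}, \cite{RubComb} for the classification, and \cite{BBR}, \cite{Rub} for this formulation). The least element $\bzero$ corresponds to the naive $E_\infty$ operad, and the greatest element $\bone$ to the genuine one. A maximal chain in $\Tr(G)$ is therefore a way of passing from one to the other in steps that cannot be subdivided.

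The longest such chains are understood. They adjoin one conjugacy class of transfers at a time, so their length is the number $e(G)$ of conjugacy classes of proper inclusions of subgroups \cite[Appendix A]{Rub}. The shortest ones are more delicate. A new transfer can force many others, and what it forces depends on what came before. For example, $\Tr(C_{p^n})$ is a Tamari lattice \cite{BBR}, whose maximal chains have between $n$ and $n(n+1)/2$ steps.

Klanderman, Lewis, Monson, Shibata, and Van Niel \cite{KLM} conjectured a connection between shortest chains and \emph{bisaturated} transfer systems; see also \cite[Remark 2.5]{Ait}. These are the systems that are both saturated, like those of linear isometries operads, and disklike, like those of Steiner operads. Aitken \cite{Ait} showed that they are indexed by the normal subgroups $N$ of $G$. We write $B_N$ for the system belonging to $N$. If $G$ has chief length $r$, then a chain contains at most $r+1$ of them. Call a maximal chain \emph{full} if it contains that many, and \emph{shortest} if it has the least possible length $\ell(G)$. We separate three precise statements that could connect these notions.
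\begin{itemize}
\item[(S1)] Some shortest chain is full.
\item[(S2)] Every full chain is shortest.
\item[(S3)] Every shortest chain is full.
\end{itemize}
We decide all three. The first one always holds, in a strong form.

\begin{thmA}
Let $G$ be a finite group with a chief series $G=N_0>\dots>N_r=1$. The steps of any shortest chain can be reordered to give a shortest chain through $B_{N_0},\dots,B_{N_r}$. The same is true of shortest paths from $\bzero$ to $\bone$ in the undirected Hasse diagram of $\Tr(G)$.
\end{thmA}

Reordering refers to a labeling of the edges of the Hasse diagram by conjugacy classes of inclusions. The reason for the theorem is that taking meets with a saturated system, or joins with a disklike one, either collapses an edge or preserves its label.

Next, let $c(G)$ be the number of conjugacy classes of inclusions $K<H$ in which $K$ is a maximal subgroup of $H$.

\begin{thmB}
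For every finite group $G$ we have $\ell(G)\geq c(G)$, with equality if and only if $G$ is supersolvable. For supersolvable groups, \textup{(S2)} holds.
\end{thmB}

Statement (S2) fails for $A_5$ (Example \ref{ex:A5}). Statement (S3) fails much sooner.

\begin{thmC}
A finite abelian group satisfies \textup{(S3)} if and only if it is cyclic of prime power order, or its order is a product of at most two primes, not necessarily distinct.
\end{thmC}

In fact, $\Tr(C_{30})$ has a shortest chain whose only bisaturated members are its endpoints (Example \ref{ex:squarefree}). Our last result fills in the range between the shortest and longest chains.

\begin{thmD}
If every subgroup of $G$ is normal, then the lengths of the maximal chains in $\Tr(G)$ are exactly the integers from $c(G)$ to $e(G)$.
\end{thmD}

We do not obtain a closed formula for $\ell(G)$ beyond the supersolvable case, where we only reduce the computation to the chief factors. We also do not know if a path in the Hasse diagram can ever be shorter than $\ell(G)$.

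Several of our methods have antecedents. The left class of a transfer system comes from the weak factorization systems of Franchere, Ormsby, Osorno, Qin, and Waugh \cite{FOOQW}, and covering relations between such systems were described by Luo and Rognerud \cite{LR}. Maximal chains of transfer systems also behave like maximal green sequences. Lemma \ref{lem:filtration} is an analogue of the Harder--Narasimhan filtration \cite{Igusa}, our projections resemble restriction to a subquiver \cite{Muller}, and the additivity of $\ell$ has a counterpart in \cite{GMS}. Theorem \ref{thm:nogap} is an analogue of the no-gap conjecture of \cite{BDP}, and we use the polygon argument that is standard for that problem \cite{GM}. None of our proofs depend on the results of these papers.

Here is the plan. In \S\ref{sec:labels}, we label the Hasse diagram of $\Tr(G)$. In \S\ref{sec:proj}, we construct the projections and deduce a convexity theorem. In \S\ref{sec:short}, we study shortest chains, first for all finite groups, then for supersolvable groups, and then for abelian groups. Chains of intermediate length are the subject of \S\ref{sec:nogap}.

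\begin{conv}
All groups are finite. A \emph{pair} is a tuple $(K,H)$ of subgroups $K\leq H\leq G$. It is \emph{proper} if $K\neq H$, \emph{trivial} if $K=H$, and \emph{maximal} if $K$ is a maximal subgroup of $H$. Its \emph{index} is $|H:K|$, and its \emph{class} is its orbit under simultaneous conjugation by $G$. The length of a chain or a path is its number of steps.
\end{conv}

\section{Labeling the Hasse diagram}\label{sec:labels}

In this section, we attach a class of pairs to every covering relation in $\Tr(G)$ (Proposition \ref{prop:label}). We then show that the labels of a maximal chain factor every pair (Lemma \ref{lem:filtration}).

\subsection{Transfer systems and their left classes}

\begin{defn}[\cite{BBR}, \cite{Rub}]
A \emph{$G$-transfer system} is a set $T$ of pairs that is reflexive, transitive, and closed under conjugation and \emph{restriction}. The last condition means that if $(K,H)\in T$ and $M\leq H$, then $(K\cap M,M)\in T$.
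\end{defn}

Transfer systems form a lattice under inclusion. The meet $S\wedge T$ is the intersection. The join $S\vee T$ is the transitive closure of $S\cup T$, because a composite can be restricted one step at a time \cite[Appendix B]{Rub}.

If $(K,H)$ and $(K',H)$ lie in $T$, then so does $(K\cap K',H)$, by restriction to $K'$ and transitivity. We may therefore make the following definition.

\begin{defn}
Let $T\in\Tr(G)$ and let $(K,H)$ be any pair. Write $\rho_T(K,H)$ for the least subgroup $M$ such that $K\leq M\leq H$ and $(M,H)\in T$. The \emph{left class} $\lft{T}$ is the set of pairs $(K,H)$ with $\rho_T(K,H)=H$.
\end{defn}

A pair $(K,H)$ lies in $T$ exactly when $\rho_T(K,H)=K$. Thus $T\cap\lft{T}$ contains only trivial pairs, and every maximal pair lies in $T$ or in $\lft{T}$. The left class is closed under conjugation, and $\rho_T(1,G)$ is a normal subgroup of $G$.

\begin{lem}\label{lem:left}
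Let $S,T\in\Tr(G)$.
\begin{enumerate}
\item If $M=\rho_T(K,H)$, then $(K,M)\in\lft{T}$.
\item If $(K,H)\in\lft{T}$ and $K\leq M\leq H$, then $(M,H)\in\lft{T}$.
\item We have $\lft{(S\vee T)}=\lft{S}\cap\lft{T}$. In particular, $S\leq T$ implies $\lft{T}\subset\lft{S}$.
\item Suppose $S\leq T$, and put $M=\rho_S(K,H)$ and $J=\rho_T(K,H)$. Then $J\leq M$ and $(J,M)\in\lft{S}\cap T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), if $K\leq J$ and $(J,M)\in T$, then $(J,H)\in T$, so $J=M$. Part (2) and the inclusion $\subset$ in (3) are immediate from the definition.

For the other inclusion in (3), suppose $K\leq M<H$ and $(M,H)\in S\vee T$. Write $(M,H)$ as a composite of proper pairs in $S\cup T$. The top step shows that $(K,H)$ is not in $\lft{S}\cap\lft{T}$.

For (4), we have $(M,H)\in T$, so $J\leq M$. Restricting $(J,H)$ to $M$ gives $(J,M)\in T$, and $(J,M)\in\lft{S}$ by (1) and (2).
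\end{proof}

\subsection{Covering relations}

Given $S\leq T$, let $E(S,T)$ be the set of classes of proper pairs in $\lft{S}\cap T$.

\begin{lem}\label{lem:disjoint}
If $T_0<T_1<\dots<T_m$, then the sets $E(T_{i-1},T_i)$ are nonempty, pairwise disjoint subsets of $E(T_0,T_m)$.
\end{lem}

\begin{proof}
Applying Lemma \ref{lem:left}(4) to a pair in $T_i\setminus T_{i-1}$ gives a proper pair in $\lft{T_{i-1}}\cap T_i$. The containments follow from Lemma \ref{lem:left}(3). If $i<j$, then the classes in $E(T_{i-1},T_i)$ lie in $T_{j-1}$, while those in $E(T_{j-1},T_j)$ lie in $\lft{T_{j-1}}$. Hence the two sets are disjoint.
\end{proof}

For a proper pair $a$, let $R(a)$ be the set of pairs $(J,M)$ with the following property: for every conjugate $(K,H)$ of $a$,
\[
K\leq J \ \text{ and }\ H\leq M \quad\Longrightarrow\quad H\leq J .
\]

\begin{lem}\label{lem:R}
The set $R(a)$ is a transfer system that does not contain $a$. If $a\in\lft{S}$, then $S\leq R(a)$.
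\end{lem}

\begin{proof}
Clearly $R(a)$ is reflexive, is closed under conjugation, and omits $a$. Let $(K,H)$ be a conjugate of $a$. If $(J,M),(M,P)\in R(a)$, $K\leq J$, and $H\leq P$, then $H\leq M$ and then $H\leq J$. This proves transitivity. If $(J,M)\in R(a)$, $Q\leq M$, $K\leq J\cap Q$, and $H\leq Q$, then $H\leq J\cap Q$. This proves closure under restriction.

Now suppose $a\in\lft{S}$ and $(J,M)\in S$, with $K\leq J$ and $H\leq M$. Then $(J\cap H,H)\in S$ and $K\leq J\cap H$. Therefore $J\cap H=H$.
\end{proof}

We write $S\lessdot T$ when $T$ covers $S$. The next result is a conjugation-invariant version of the description of covers in \cite{LR}.

\begin{prop}\label{prop:label}
Suppose $S\leq T$. Then $S=T$ if and only if $E(S,T)$ is empty, and $S\lessdot T$ if and only if $E(S,T)$ has exactly one element.
\end{prop}

\begin{proof}
The first claim and the ``if'' part of the second follow from Lemma \ref{lem:disjoint}. Suppose $S\lessdot T$, and let $a$ and $b=(J,M)$ be proper pairs in $\lft{S}\cap T$. By Lemma \ref{lem:R}, we have $S\leq T\wedge R(a)<T$, so $T\wedge R(a)=S$. Since $b\in T\setminus S$, it follows that $b\notin R(a)$. Thus some conjugate $(K,H)$ of $a$ satisfies $K\leq J$ and $H\leq M$. Exchanging the roles of $a$ and $b$ gives $|J|\leq|K|$ and $|M|\leq|H|$. Hence $b=(K,H)$.
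\end{proof}

We call this single class the \emph{label} of the edge $S\lessdot T$, and we often name it by a representative. By Lemma \ref{lem:disjoint}, the labels along a maximal chain are distinct.

\begin{lem}\label{lem:maximal}
Let $S\lessdot T$ and let $a$ be a maximal pair. Then $a\in T\setminus S$ if and only if $a$ represents the label of $S\lessdot T$.
\end{lem}

\begin{proof}
A maximal pair lies outside $S$ if and only if it lies in $\lft{S}$.
\end{proof}

\begin{lem}\label{lem:filtration}
Let $T_0\lessdot\dots\lessdot T_m$, let $(K,H)\in\lft{T_0}\cap T_m$, and put $H_i=\rho_{T_i}(K,H)$. Then
\[
H=H_0\geq H_1\geq\dots\geq H_m=K,
\]
and each $(H_i,H_{i-1})$ is either trivial or represents the label of $T_{i-1}\lessdot T_i$.
\end{lem}

\begin{proof}
Combine Lemma \ref{lem:left}(4) with Proposition \ref{prop:label}.
\end{proof}

In particular, a maximal chain $T_\bullet$ of $\Tr(G)$ has an \emph{associated normal series}, which consists of the distinct subgroups $\rho_{T_i}(1,G)$. Every step of this series is a label of the chain.

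\begin{ex}
The lattice $\Tr(C_{p^2})$ is a pentagon. Its long side has labels $(1,C_p)$, $(1,C_{p^2})$, $(C_p,C_{p^2})$, and the associated series is $C_{p^2}>1$. Its short side has labels $(C_p,C_{p^2})$, $(1,C_p)$, and the associated series is $C_{p^2}>C_p>1$.
\end{ex}

\section{Saturated and disklike transfer systems}\label{sec:proj}

In this section, we show how to push a path in the Hasse diagram below a saturated system, or above a disklike system, without making it longer (Theorem \ref{thm:project}). We then describe the systems that have both properties.

\subsection{Projecting paths}

\begin{defn}
A transfer system $B$ is \emph{saturated} if $(K,H)\in B$ and $K\leq M\leq H$ imply $(M,H)\in B$. It is \emph{disklike} if it is generated by pairs of the form $(P,G)$. It is \emph{bisaturated} if it is both saturated and disklike.
\end{defn}

\begin{lem}\label{lem:disk}
Suppose $B$ is disklike. If $(K,H)\in\lft{B}$ and $K\leq M\leq H$, then $(K,M)\in\lft{B}$.
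\end{lem}

\begin{proof}
The subgroups $P$ with $(P,G)\in B$ are closed under conjugation and intersection. Therefore the pairs $(P\cap Q,Q)$, for such $P$ and arbitrary $Q$, form a transfer system. It lies in $B$ and contains the generators of $B$, so it equals $B$.

If $(K,M)\notin\lft{B}$, then there is such a $P$ with $K\leq P\cap M<M$. But then $K\leq P\cap H<H$ and $(P\cap H,H)\in B$, which contradicts $(K,H)\in\lft{B}$.
\end{proof}

\begin{prop}\label{prop:E}
Let $S\leq T$.
\begin{enumerate}
\item If $B$ is saturated, then $\lft{(S\wedge B)}\cap(T\wedge B)=\lft{S}\cap T\cap B$.
\item If $B$ is disklike, then $\lft{(S\vee B)}\cap(T\vee B)=\lft{S}\cap T\cap\lft{B}$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases, the inclusion $\supset$ follows from Lemma \ref{lem:left}(3). Let $(K,H)$ belong to the left side.

In case (1), put $M=\rho_S(K,H)$. Then $(M,H)\in S$, and $(M,H)\in B$ by saturation. Since $(K,H)\in\lft{(S\wedge B)}$, we have $M=H$. Thus $(K,H)\in\lft{S}$.

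In case (2), we know that $(K,H)\in\lft{S}\cap\lft{B}$. Put $M=\rho_T(K,H)$. The pair $(K,M)$ lies in $\lft{T}$ by Lemma \ref{lem:left}(1), and in $\lft{B}$ by Lemma \ref{lem:disk}. Hence it lies in $\lft{(T\vee B)}$. It also lies in $T\vee B$, because it is a restriction of $(K,H)$. Therefore $M=K$, and $(K,H)\in T$.
\end{proof}

A \emph{path} is a sequence of transfer systems in which consecutive terms are related by $\lessdot$, in either direction. A \emph{geodesic} is a path of least length between its endpoints $S$ and $T$, and we write $d(S,T)$ for this length. Given a path $\gamma$, let $\gamma\wedge B$ and $\gamma\vee B$ be the sequences obtained by applying $(-)\wedge B$ and $(-)\vee B$ termwise, and then deleting consecutive repetitions.

\begin{thm}\label{thm:project}
Let $\gamma$ be a path from $S$ to $T$.
\begin{enumerate}
\item If $B$ is saturated, then $\gamma\wedge B$ is a path. Its steps correspond to the steps of $\gamma$ whose labels lie in $B$, and they have the same labels and directions. If $\gamma$ is a geodesic and $S,T\leq B$, then all terms of $\gamma$ are $\leq B$.
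\item If $B$ is disklike, then $\gamma\vee B$ is a path. Its steps correspond to the steps of $\gamma$ whose labels lie in $\lft{B}$, and they have the same labels and directions. If $\gamma$ is a geodesic and $S,T\geq B$, then all terms of $\gamma$ are $\geq B$.
\end{enumerate}
\end{thm}

\begin{proof}
The descriptions of $\gamma\wedge B$ and $\gamma\vee B$ follow from Propositions \ref{prop:label} and \ref{prop:E}.

Suppose $B$ is saturated, $S,T\leq B$, and some term of $\gamma$ is not $\leq B$. Then $\gamma$ has an edge $U\lessdot U'$ with $U\leq B$ and $U'\not\leq B$. We have $U\leq U'\wedge B<U'$, so $U'\wedge B=U$ and this edge collapses. Thus $\gamma\wedge B$ is a strictly shorter path from $S$ to $T$. The disklike case is dual.
\end{proof}

When $G=C_{p^n}$, the intervals in this theorem are faces of the associahedron, and their convexity is an instance of a lemma of Sleator, Tarjan, and Thurston \cite{STT}.

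\subsection{Bisaturated systems}

For a normal subgroup $N$ of $G$, define
\[
B_N=\{(K,H)\mid K\cap N=H\cap N\}.
\]
The classification in the next lemma is due to Aitken \cite[\S2]{Ait}. We include the short proof.

\begin{lem}\label{lem:BN}
The assignment $N\mapsto B_N$ is an order-reversing bijection from the normal subgroups of $G$ to the bisaturated transfer systems, with inverse $B\mapsto\rho_B(1,G)$. Moreover,
\[
\lft{B_N}=\{(K,H)\mid KN=HN\}.
\]
\end{lem}

\begin{proof}
The set $B_N$ is evidently a saturated transfer system. It is disklike because each $(K,H)\in B_N$ is the restriction of $(KN,G)$ to $H$. We have $\rho_{B_N}(K,H)=K(H\cap N)$. This gives the formula for $\lft{B_N}$, and it shows that $\rho_{B_N}(1,G)=N$.

Conversely, let $B$ be bisaturated and put $N=\rho_B(1,G)$. Restriction gives $(H\cap N,H)\in B$ for all $H$, so $B_N\leq B$ by saturation. Every $(P,G)\in B$ satisfies $N\leq P$ and hence lies in $B_N$. As $B$ is disklike, $B\leq B_N$.
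\end{proof}

\begin{lem}\label{lem:index}
Let $N\leq N'$ be normal subgroups of $G$. The index of every pair in $\lft{B_{N'}}\cap B_N$ divides $|N':N|$.
\end{lem}

\begin{proof}
Since $KN'=HN'$, we have $|H:K|=|H\cap N':K\cap N'|$. Since $K\cap N'$ contains $H\cap N$, this divides $|H\cap N':H\cap N|$, which divides $|N':N|$.
\end{proof}

\section{Shortest chains}\label{sec:short}

In this section, we settle statements (S1)--(S3). We begin with arbitrary finite groups (Theorem \ref{thm:main}), and then specialize to supersolvable groups (Theorem \ref{thm:super}) and to abelian groups (Theorem \ref{thm:abelian}).

\subsection{Arbitrary finite groups}

For $S\leq T$, let $\ell(S,T)$ be the least length of a maximal chain in the interval $[S,T]$. Thus $\ell(G)=\ell(\bzero,\bone)$. We also write $d(G)=d(\bzero,\bone)$.

\begin{thm}\label{thm:main}
Let $G=N_0>\dots>N_r=1$ be a chief series, and let $\gamma$ be a shortest chain \textup{(}respectively, a geodesic from $\bzero$ to $\bone$\textup{)}.
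\begin{enumerate}
\item There is a shortest chain \textup{(}respectively, a geodesic\textup{)} through $B_{N_0},\dots,B_{N_r}$ whose labels are a reordering of the labels of $\gamma$.
\item Every label $(K,H)$ of $\gamma$ satisfies $K\cap N=H\cap N$ or $KN=HN$, for each normal subgroup $N$ of $G$.
\item At most $r+1$ terms of $\gamma$ are bisaturated.
\end{enumerate}
In particular, \textup{(S1)} holds, and
\[
\ell(G)=\sum_{i=1}^r\ell(B_{N_{i-1}},B_{N_i}),\qquad d(G)=\sum_{i=1}^r d(B_{N_{i-1}},B_{N_i}).
\]
\end{thm}

\begin{proof}
Suppose $\delta$ is a path from $S$ to $T$, and $B$ is bisaturated with $S\leq B\leq T$. By Theorem \ref{thm:project}, $\delta\wedge B$ is a path from $S$ to $B$, and $\delta\vee B$ is a path from $B$ to $T$. No proper pair lies in both $B$ and $\lft{B}$. Hence the concatenation of these paths uses each step of $\delta$ with label in $B\cup\lft{B}$ exactly once, and it uses no others. If $\delta$ is increasing, then so is the concatenation.

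Apply this to $\delta=\gamma$ and $B=B_N$. The minimality of $\gamma$ implies that no step is lost, and Lemma \ref{lem:BN} then gives (2).

For (1), first apply the construction to $\gamma$ and $B_{N_1}$. Then apply it to $B_{N_2}$ and the part of the new path that runs from $B_{N_1}$ to $\bone$, and continue in this way. The result passes through every $B_{N_i}$, and by minimality no step is ever lost. The two formulas follow.

For (3), Lemma \ref{lem:BN} reduces us to showing that the bisaturated terms of $\gamma$ are totally ordered. This is clear for a chain. If $B$ precedes $B'$ on a geodesic that starts at $\bzero$, then the segment from $\bzero$ to $B'$ is a geodesic, so $B\leq B'$ by Theorem \ref{thm:project}(1).
\end{proof}

\begin{cor}\label{cor:chief}
The normal series associated to a shortest chain is a chief series, and every chief series arises in this way. The group $G$ is solvable if and only if the labels of some shortest chain, or equivalently of every shortest chain, all have prime power index.
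\end{cor}

\begin{proof}
Each step $(K,H)$ of the associated series is a label. A normal subgroup $N$ with $K<N<H$ would violate Theorem \ref{thm:main}(2), so the series is a chief series. If the chain passes through $B_N$, then its series contains $\rho_{B_N}(1,G)=N$. Thus Theorem \ref{thm:main}(1) realizes every chief series.

If $G$ is solvable, then its chief factors have prime power order. The labels of a shortest chain then have prime power index, by Theorem \ref{thm:main}(1) and Lemma \ref{lem:index}. Conversely, if the labels of some maximal chain have prime power index, then the associated series shows that $G$ is solvable.
\end{proof}

\subsection{Supersolvable groups}

Recall that $G$ is supersolvable if and only if its chief factors have prime order.

\begin{thm}\label{thm:super}
For every finite group $G$, we have $c(G)\leq d(G)\leq\ell(G)$. The following are equivalent:
\begin{enumerate}
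\item $G$ is supersolvable,
\item $\ell(G)=c(G)$,
\item $d(G)=c(G)$.
\end{enumerate}
When these conditions hold, every full chain is shortest, and every geodesic from $\bzero$ to $\bone$ is a maximal chain.
\end{thm}

\begin{proof}
Every maximal pair lies in $\bone\setminus\bzero$. By Lemma \ref{lem:maximal}, any path from $\bzero$ to $\bone$ has an upward step labeled by each class of maximal pairs. This proves the inequalities, and it shows that (2) implies (3).

It also shows that a path of length $c(G)$ is increasing and has only maximal labels. The normal series associated to such a chain has factors with no proper nontrivial subgroups. These factors have prime order, so (3) implies (1).

Now assume (1), and consider a full chain. Such chains exist, because the systems $B_{N_i}$ of a chief series can be extended to a maximal chain. The bisaturated terms of any full chain come from a chief series, so all of its labels have prime index by Lemmas \ref{lem:disjoint} and \ref{lem:index}. The labels are therefore distinct classes of maximal pairs, and the length is at most $c(G)$. This proves (2) and shows that the chain is shortest.
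\end{proof}

\begin{cor}\label{cor:dist}
Let $G$ be supersolvable. If $B$ is saturated, then $d(\bzero,B)$ is the number of classes of maximal pairs in $B$. If $B$ is disklike, then $d(B,\bone)$ is the number of classes of maximal pairs outside $B$.
\end{cor}

\begin{proof}
Lemma \ref{lem:maximal} gives the lower bounds. If $\gamma$ is a chain of length $c(G)$, then $\gamma\wedge B$ and $\gamma\vee B$ attain them, by Theorem \ref{thm:project}.
\end{proof}

The first formula applies to the transfer system of any linear isometries operad, which is saturated \cite{BH}. The second applies to that of any Steiner operad, which is disklike \cite[\S4]{Rub}.

\begin{ex}
Let $G=V\rtimes C$, where $V=\mathbb{F}_p^2$ and $C$ has prime order $q$ and acts irreducibly. The lines in $V$ form $s=(p+1)/q$ orbits. The classes of maximal pairs are $(1,L)$ and $(L,V)$ for these lines $L$, together with $(1,C)$, $(C,G)$, and $(V,G)$. Thus $c(G)=2s+3$.

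The remaining proper pairs are $(1,V)$, $(1,G)$, and $(L,G)$. The last two types cannot label a shortest chain, by Theorem \ref{thm:main}(2) with $N=V$. Hence $\ell(G)\leq c(G)+1$. Since $G$ is not supersolvable, we conclude that $d(G)=\ell(G)=2s+4$. In particular, $\ell(A_4)=6$.
\end{ex}

\begin{ex}\label{ex:A5}
Let $G=A_5$. Its only bisaturated systems are $\bzero$ and $\bone$, so every maximal chain is full. Let $T$ consist of the trivial pairs and the conjugates of $(C_3,\Sigma_3)$ and $(1,C_2)$. This is a transfer system, and $\rho_T(1,\Sigma_3)=C_3$. Therefore $(1,\Sigma_3)$ lies in neither $T$ nor $\lft{T}$, and it is not a label of any maximal chain through $T$. It follows that $\ell(G)<e(G)$. A chain of length $e(G)$, as recalled in \S\ref{sec:nogap}, is thus full but not shortest.
\end{ex}

\subsection{Abelian groups}

To move a shortest chain away from a bisaturated system, we exchange two consecutive steps.

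\begin{lem}\label{lem:swap}
Let $G$ be any finite group, and let $S\lessdot U\lessdot T$ have labels $a=(K,H)$ and $b=(J,M)$, in this order. Suppose that $|M|<|H|$ and that $M$ is not conjugate to $K$. Then there is a chain $S\lessdot U'\lessdot T$ with labels $b$ and $a$, in this order.
\end{lem}

\begin{proof}
By Lemma \ref{lem:filtration}, a proper pair in $\lft{S}\cap T$ is conjugate to $a$, is conjugate to $b$, or is a conjugate of $b$ followed by a conjugate of $a$. The last case is excluded because $M$ is not conjugate to $K$. Hence $E(S,T)$ consists of the classes of $a$ and $b$.

Put $U'=T\wedge R(a)$. By Lemma \ref{lem:R}, it contains $S$ and omits $a$. It contains $b$, because no conjugate of $H$ lies in $M$. Thus $S<U'<T$. By Lemma \ref{lem:disjoint}, the sets $E(S,U')$ and $E(U',T)$ are singletons, and the first one contains $b$. Now apply Proposition \ref{prop:label}.
\end{proof}

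\begin{thm}\label{thm:abelian}
Let $G$ be a finite abelian group whose order is a product of $r$ primes, counted with multiplicity. Every shortest chain in $\Tr(G)$ is full if and only if $r\leq2$ or $G$ is a cyclic $p$-group.
\end{thm}

\begin{proof}
Suppose first that $G$ is a cyclic $p$-group, with subgroups $N_0>\dots>N_r$, and let $T_\bullet$ be a shortest chain. It has length $r$, and its associated series is $N_\bullet$ by Corollary \ref{cor:chief}. Thus its $j$th label is $(N_j,N_{j-1})$. By Lemma \ref{lem:maximal}, the system $T_j$ contains the first $j$ labels and no other maximal pair. These labels generate $B_{N_j}$, and every pair outside $B_{N_j}$ restricts to a later label. Therefore $T_j=B_{N_j}$. This also covers $r\leq 1$.

Next, suppose $r=2$. By Corollary \ref{cor:chief}, a shortest chain has a term $T$ for which $N=\rho_T(1,G)$ has prime order. Then $(N,G)\in T$ and $(1,N)\notin T$. Every proper pair in $B_N$ is a restriction of $(N,G)$, and every pair outside $B_N$ restricts to $(1,N)$. Hence $T=B_N$, and the chain is full.

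Now suppose that $r\geq3$ and that $G$ is not a cyclic $p$-group. Then $G$ has two distinct subgroups of prime order, and their product lies in a subgroup $A$ whose order is a product of three primes. Either $A$ is a direct product of three groups of prime order, or $A\cong C_{p^2}\times C_q$, where possibly $q=p$. In both cases there is a subgroup $N$ of prime order such that
\[
A/N=N'/N\times K_0/N,
\]
with both factors of prime order. Fix a chief series of $G$ that ends in $N'>N>1$.

The set $E=E(B_{N'},B_N)$ contains $(N,N')$ and $(K_0,A)$, and all of its elements have prime index by Lemma \ref{lem:index}. Choose $a=(K,H)\in E$ with $|H|$ as large as possible. Then $|H|\geq|A|>|N'|$. Since $H\leq KN'$, it follows that $K\neq N$.

Put $U=B_N\wedge R(a)$, so that $B_{N'}\leq U<B_N$ by Lemma \ref{lem:R}. If $(J,M)\in E$ is not in $R(a)$, then $K\leq J$ and $H\leq M$. The choice of $H$ forces $M=H$, and then $J=K$ because $a$ is a maximal pair. Thus $U$ contains every element of $E$ except $a$. Since $E(U,B_N)$ is a subset of $E$ that is disjoint from $U$, we see that $U\lessdot B_N$, with label $a$.

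Choose a maximal chain that contains $U$ and the bisaturated systems of our chief series. It is full, and hence shortest by Theorem \ref{thm:super}. Let $T$ be the successor of $B_N$ in this chain. Any pair in $T\setminus B_N$ restricts to $(1,N)$, so the label of $B_N\lessdot T$ is $(1,N)$ by Lemma \ref{lem:maximal}. Lemma \ref{lem:swap} now replaces $B_N$ by a system $U'$ with $U\lessdot U'\lessdot T$ and $(1,N)\in U'$. The new chain is still shortest.

The system $U'$ contains $(1,N)$, $(N,N')$, and $(N',G)$, and therefore it contains $(1,G)$. The only bisaturated system containing $(1,G)$ is $\bone$, and $U'<T$. Hence $U'$ is not bisaturated. The new chain has only $r$ bisaturated terms, so it is not full.
\end{proof}

\begin{ex}\label{ex:squarefree}
Let $G=C_n$, where $n=p_1\cdots p_r$ is squarefree and $r\geq3$. Let $N_i$ have order $p_{i+1}\cdots p_r$, and take a maximal chain through all $B_{N_i}$. Its labels between $B_{N_{i-1}}$ and $B_{N_i}$ are the $2^{r-1}$ pairs of index $p_i$. Each of them restricts to $(1,C_{p_i})$ and is a restriction of $(C_{n/p_i},C_n)$. These two pairs therefore come first and last.

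For $0<i<r$, the labels on the two sides of $B_{N_i}$ are $(C_{n/p_i},C_n)$ and $(1,C_{p_{i+1}})$. Lemma \ref{lem:swap} applies because $r\geq3$, and the resulting $r-1$ exchanges involve disjoint edges. The system that replaces $B_{N_i}$ contains some, but not all, of the pairs of index $p_i$. No $B_N$ has this property. We obtain a shortest chain, of length $r2^{r-1}$, whose only bisaturated terms are $\bzero$ and $\bone$.
\end{ex}

\section{Chains of intermediate length}\label{sec:nogap}

In this section, we show that no lengths are skipped when all subgroups of $G$ are normal (Theorem \ref{thm:nogap}).

We first recall why the greatest length is $e(G)$, for any group \cite[Appendix A]{Rub}. The labels of a maximal chain are distinct, which gives the upper bound. To attain it, list the classes of proper pairs $(K,H)$ by increasing $|H|$, breaking ties by increasing $|K|$. A proper restriction of a pair comes earlier in the list or is trivial, and a composite of two proper pairs comes earlier than its upper factor. Thus every initial segment, together with the trivial pairs, is a transfer system.

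\begin{lem}\label{lem:polygon}
Suppose every subgroup of $G$ is normal, and let $U$ and $U'$ be distinct covers of $S$. Then every maximal chain in $[S,U\vee U']$ has length $2$ or $3$.
\end{lem}

\begin{proof}
Every class is now a single pair. Let $a$ and $b$ be the labels of $S\lessdot U$ and $S\lessdot U'$, and put $W=U\vee U'$. We claim that every proper pair $(K,H)\in\lft{S}\cap W$ is a composite of copies of $a$ and $b$. We use induction on $|H|$.

The pair $(K,H)$ is not in $\lft{W}=\lft{U}\cap\lft{U'}$. By symmetry, we may assume that $M=\rho_U(K,H)<H$. Since $\rho_S(K,H)=H$, Lemma \ref{lem:left}(4) gives $(M,H)=a$. The pair $(K,M)$ lies in $\lft{U}\subset\lft{S}$, and it lies in $W$ by restriction. It is either trivial or covered by the inductive hypothesis, which proves the claim.

Orders of subgroups increase strictly along a composite. Hence each of $a$ and $b$ occurs at most once, and they are composable in at most one order. It follows that $|E(S,W)|\leq3$, so the length is at most $3$ by Lemma \ref{lem:disjoint}. It is at least $2$ because $S<U<W$.
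\end{proof}

\begin{thm}\label{thm:nogap}
Suppose every subgroup of $G$ is normal. For all $S\leq T$, the lengths of the maximal chains in $[S,T]$ form a set of consecutive integers. For $[\bzero,\bone]$, this set is $\{c(G),c(G)+1,\dots,e(G)\}$.
\end{thm}

\begin{proof}
We use induction on the number of elements of $[S,T]$, the case $S=T$ being trivial. For each $U$ with $S\lessdot U\leq T$, let $I_U$ be the set of lengths of the maximal chains in $[S,T]$ that pass through $U$. By induction, $I_U$ is a set of consecutive integers.

Given $U\neq U'$, choose maximal chains in $[S,U\vee U']$ through $U$ and through $U'$, and extend both by the same maximal chain in $[U\vee U',T]$. By Lemma \ref{lem:polygon}, this gives elements of $I_U$ and $I_{U'}$ that differ by at most $1$. So no integer can strictly separate $I_U$ from $I_{U'}$, and the union of all the sets $I_U$ consists of consecutive integers.

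Finally, $G$ is supersolvable, because a composition series is a chief series. The least length in $[\bzero,\bone]$ is therefore $c(G)$ by Theorem \ref{thm:super}, and the greatest is $e(G)$.
\end{proof}

\begin{ex}
Let $n=p_1^{a_1}\cdots p_k^{a_k}$, and let $\tau=\prod_i(a_i+1)$ be its number of divisors. Then $\Tr(C_n)$ has a maximal chain of length $m$ if and only if
\[
\tau\sum_{i=1}^k\frac{a_i}{a_i+1}\ \leq\ m\ \leq\ \prod_{i=1}^k\binom{a_i+2}{2}-\tau .
\]
For $C_{30}$, the lengths run from $12$ to $19$. For the quaternion group $Q_8$, they run from $7$ to $12$.
\end{ex}

\end{document}
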